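\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Qbar}{\overline{\mathcal Q}}
\newcommand{\Ibar}{\overline I}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbL}{\mathbb L}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\KH}{K^{\mathrm H}}
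\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\bbL}}

\title{Motivic quasimap wall-crossing for GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a wall-crossing formula for the cut-and-paste classes of moduli stacks of $\ve$-stable quasimaps. It holds in every genus and for all the GIT targets of quasimap theory, including orbifolds. This extends a theorem of Kannan--Song on Serre characteristics for Grassmannians in positive genus. Changing $\ve$ translates the insertions by a single series, whose coefficients are classes over a stack of jets. We compute the series for toric stacks and for flag varieties of every Lie type. For smooth projective free quotients by a torus, we show that jets can be dispensed with exactly when there is only one GIT chamber.
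\end{abstract}

\maketitle

\section{Introduction}

Let a reductive group $G$ act on an irreducible complex affine variety $W$, and let $\theta$ be a character for which $W^{ss}=W^s$ is nonempty and smooth. The quotient $X=[W^s/G]$ is a variety or an orbifold. For each rational $\ve>0$ there is a moduli stack $\Qbar^\ve_{g,n}(X,\beta)$ of $\ve$-stable quasimaps to $X$ \cite{CKM,CCK}. For large $\ve$, written $\ve=\infty$, it is the stack $\Mbar_{g,n}(X,\beta)$ of twisted stable maps. Kannan and Song \cite[Theorem A]{KS} showed that if $X$ is a Grassmannian and $g\geq1$, then the $\bbS_n$-equivariant Serre characteristics for different $\ve$ determine one another by plethystic substitutions.

Here we prove a wall-crossing formula for every $X$ as above and every genus. It is an identity between classes of stacks, subject only to cut-and-paste relations. A feature appears which is invisible for Grassmannians: the ways of creating a base point at $x$ depend on a jet of the map at $x$. Insertions must therefore live on a stack of jets. They play the part of the descendants in the enumerative formulas of \cite{CK,Zhou}.

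For an algebraic stack $S$ of finite type, let $K(S)$ be the group generated by separated Deligne--Mumford morphisms $E\to S$ of finite type, with relations $[E]=[E']+[E\smallsetminus E']$ for closed $E'\subset E$. Let $\Ibar$ be the rigidified inertia stack of $X$, and let $\J\to\Ibar$ be the stack of unparametrized twisted jets of a sufficiently high order (\S\ref{sec:jets}). If $X$ is a variety then $\Ibar=X$. Each marking defines a morphism from $\Qbar^\ve_{g,n}(X,\beta)$ to $\J$. Write $|\beta|$ for the $\theta$-degree of a class $\beta$.

An \emph{insertion} is a finite sum $t=\sum_{|\gamma|>0}t_\gamma q^\gamma$ with $t_\gamma\in K(\J)$. It is \emph{effective} if $t_\gamma=[E_\gamma]$ for stacks $E_\gamma\to\J$, and then we set
\begin{equation}\label{eq:corr}
\br{t}^\ve_{g,n,\beta}=\sum_{k\geq0}\left[\Big(\coprod_{\beta_0+\gamma_1+\dots+\gamma_k=\beta}\Qbar^\ve_{g,n+k}(X,\beta_0)\times_{\J^k}\prod_{i=1}^kE_{\gamma_i}\Big)\Big/\,\bbS_n\times\bbS_k\right]\in K([\Ibar^n/\bbS_n]).
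\end{equation}
The fiber product uses the last $k$ markings, and the quotients are stack quotients. This function extends canonically to all insertions (Lemma \ref{lem:poly}).

Two stacks over $\J$ are attached to a class $\gamma$ of positive degree. The stack $\B_\gamma$ parametrizes the ways of turning the center of a jet into a base point of class $\gamma$. The stack $\T_\gamma$ parametrizes the irreducible rational tails of class $\gamma$, without a base point of length $|\gamma|$, which can be attached there. Put
\[
\mu_\gamma=[\B_\gamma]-[\T_\gamma],\qquad \mu^\ve=\sum_{0<|\gamma|\leq1/\ve}\mu_\gamma q^\gamma .
\]

\begin{mainthm}\label{thm:A}
Suppose that $2g-2+n+\ve|\beta|>0$. For every insertion $t$ supported in degrees at most $1/\ve$,
\[
\br{t}^\ve_{g,n,\beta}=\br{t+\mu^\ve}^\infty_{g,n,\beta}.
\]
In particular,
\[
[\Qbar^\ve_{g,n}(X,\beta)/\bbS_n]=\br{\mu^\ve}^\infty_{g,n,\beta}
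\quad\text{and}\quad
[\Mbar_{g,n}(X,\beta)/\bbS_n]=\br{-\mu^\ve}^\ve_{g,n,\beta}.
\]
\end{mainthm}

The inequality holds whenever $\Qbar^\ve_{g,n}(X,\beta)$ is nonempty. The chamber $\ve=0^+$ is included, since for fixed $\beta$ it is reached at a positive $\ve$. No condition is imposed on the singularities of $W$ along the unstable locus. Passing to coarse spaces gives an identity in the Grothendieck group of $\bbS_n$-varieties.

To obtain Serre characteristics, we apply the realization $\chi:K(S)\to\KH(S)$ to the Grothendieck group of mixed Hodge modules. As in \cite{KS}, let $\se^{\bbS_n}(Y)=\sum_i(-1)^i[H^i_c(Y;\QQ)]$, viewed as a symmetric function with coefficients in $K_0(\mathsf{MHS})$. Let $\bbL=\se(\A^1)$, and set
\[
\overline{\mathsf Q}{}^\ve_g=\sum_{n,\beta}\se^{\bbS_n}(\Qbar^\ve_{g,n}(X,\beta))q^\beta,\qquad\overline{\mathsf M}_g=\overline{\mathsf Q}{}^\infty_g .
\]

\begin{mainthm}\label{thm:B}
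The classes $\mathsf m_\gamma=\chi(\mu_\gamma)$ are given as follows.
\begin{enumerate}
\item Let a torus $G$ act on $W=\C^N$ with weights $D_1,\dots,D_N$. Put $\gamma_i=\gamma(D_i)$ and $\kappa=\sum_{\gamma_i>0}\lceil\gamma_i\rceil$, and let $c_i$ be the order of vanishing of the $i$th coordinate along a jet. Then $\mathsf m_\gamma$ is supported on the twisted sector determined by $\gamma$, where
\[
\mathsf m_\gamma=\mathbf 1\{c_i\geq-\gamma_i\text{ for all }i\}-\Big(\sum_{j=0}^{\kappa-2}\bbL^j\Big)\,\mathbf 1\{c_i>0\text{ whenever }\gamma_i<0\}.
\]
\item Let $X=A/P$ be a flag variety of a simply connected semisimple group, of Picard rank $\rho$, presented by its Cox ring. For nonzero $\gamma\in\Z_{\geq0}^\rho$ we have $\mathsf m_\gamma=(\bbL^2-z_\gamma)/(\bbL^2-\bbL)$, where
\[
\sum_\gamma z_\gamma q^\gamma=\prod_{i=1}^\rho\frac1{1-\bbL q_i}\ \prod_\alpha\frac{1-\bbL^{h(\alpha)}q^{\alpha^\vee}}{1-\bbL^{h(\alpha)+1}q^{\alpha^\vee}}.
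\]
Here $\alpha$ runs over the positive roots outside the Levi subgroup of $P$, the integer $h(\alpha)$ is the height of $\alpha^\vee$, and $q^{\alpha^\vee}$ records the class of $\alpha^\vee$ in $H_2(X;\Z)=\Z^\rho$. All other $\mathsf m_\gamma$ vanish.
\item For the Grassmannian of $r$-planes in $\C^N$, with $0<r<N$ and presented as a quotient of $\operatorname{Hom}(\C^r,\C^N)$ by $\mathrm{GL}_r$,
\[
\mathsf m_d=\qbin{r+d-1}{d}\frac{\bbL^2-\bbL^{d(N-r+1)}}{\bbL^2-\bbL}.
\]
\end{enumerate}
In cases (2) and (3), with $\circ$ denoting plethysm, we have
\begin{equation}\label{eq:scalar}
\overline{\mathsf Q}{}^\ve_g=\overline{\mathsf M}_g\circ\Big(p_1+\sum_{0<|\gamma|\leq1/\ve}\mathsf m_\gamma q^\gamma\Big)
\end{equation}
for all $g\geq1$. For $g=0$ the two sides agree in each degree $(n,\beta)$ with $n+\ve|\beta|>2$.
\end{mainthm}

We recover the formula of \cite{KS} in \S\ref{sec:KS}. Our last theorem shows that the jets in Theorem \ref{thm:A} are forced. Say that wall-crossing at $\ve$ is \emph{primary} if there is a series $\mu'=\sum_{|\gamma|>0}\mu'_\gamma q^\gamma$, with coefficients in $\KH(X)$ and finitely many terms in each degree, such that $\chi[\Qbar^\ve_{g,n}(X,\beta)/\bbS_n]=\br{\mu'}^\infty_{g,n,\beta}$ whenever $2g-2+n+\ve|\beta|>0$.

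\begin{mainthm}\label{thm:C}
Suppose that $G$ is a torus acting freely on $W^s$ and that $X$ is projective. Wall-crossing is primary for all $\ve$ if and only if the closed GIT chamber of $\theta$ is the whole cone spanned by the weights of $\C[W]$.
\end{mainthm}

The condition holds for the affine cone over a projective variety. For a Mori dream space presented by its Cox ring, it says that every effective divisor is nef \cite{HK}. Among smooth projective toric varieties, only products of projective spaces have this property \cite{FS}. We do not have such a criterion for nonabelian $G$.

\subsection{Outline of the proof}
The proof of Theorem \ref{thm:A} has three steps.
\begin{enumerate}
\item We show that the base points of a given length lie in a bounded part of the affine Grassmannian of $G$, uniformly in the map. They therefore depend on a finite jet.
\item We cut the moduli stacks on the two sides of a wall into the same pattern of pieces. Both are built from their common open substack, by inserting tails on one side and base points on the other.
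\item Since \eqref{eq:corr} is polynomial in $t$, insertions can be subtracted. This eliminates the common open substack, and the translations at successive walls add up.
\end{enumerate}

\subsection{Context and related work}
The closest work is \cite{KS}. We take from it the problem, and the idea of treating both tails and base points as substitutions into markings; for tails this goes back to Getzler--Pandharipande \cite{GP}. The proof in \cite{KS} removes all rational tails at once, which requires $g\geq1$. It then computes motives of relative Quot schemes, which is special to Grassmannians. The extension to generalized flag varieties is raised in \cite[\S1.2]{KS}.

The exchange of tails and base points at a single wall was described by Musta\c{t}\u{a}--Musta\c{t}\u{a} \cite{MM} and Toda \cite{Toda}. It underlies Zhou's enumerative formula \cite{Zhou}, on which the shape of Theorem \ref{thm:A} is modeled. The fibers of $\B_\gamma$ are pieces of the generalized affine Springer fibers of \cite{GKM}, which are related to quasimaps in \cite{HKW}. Classes of toric base points were studied in \cite{CR}. The point count used for Theorem \ref{thm:B}(2) follows the Eisenstein series method of \cite{FMT}, which Manin \cite{Manin} applied to stable maps of genus zero.

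\subsection{Plan of the paper}
In \S\ref{sec:moduli} we construct $\J$, $\B_\gamma$ and $\T_\gamma$, and in \S\ref{sec:K} we treat insertions which are not effective. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:wall}, \S\ref{sec:ex} and \S\ref{sec:sharp}. The last section also shows that the wall-crossing identity does not lift to individual cohomology groups for general targets.

\section{Moduli spaces of maps and jets}\label{sec:moduli}

\subsection{Quasimaps}
Put $\mathfrak X=[W/G]$, and let $L_\theta$ be the line bundle on $\mathfrak X$ given by $\theta$. Replacing $\theta$ by a multiple only rescales $\ve$, so we assume that $\theta$ is trivial on the stabilizers of points of $W^s$. Fix semi-invariants $s_j\in\C[W]$, finite in number and of a common weight $b\theta$, with no common zero on $W^s$.

A \emph{prestable quasimap} is a representable morphism $f:C\to\mathfrak X$ from a balanced twisted pointed curve, such that $f^{-1}(\mathfrak X\smallsetminus X)$ is a finite set of smooth unmarked points. These are the \emph{base points}, and the \emph{length} of one is $\ell(x)=\frac1b\min_j\ord_xf^*s_j$. We do not choose sections of the marked gerbes. The class $\beta\in\operatorname{Hom}(\Pic\mathfrak X,\QQ)$ records the degrees of pulled-back line bundles, and $|\beta|=\beta(L_\theta)$.

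For a component $C'\subset C$, let $d(C')$ and $\nu(C')$ be the degrees of $f^*L_\theta$ and $\omega_C^{\log}$ on $C'$. By our choice of $\theta$, the numbers $\ell(x)$ and $d(C')$ are nonnegative integers. We only consider classes of integral degree.

\begin{defn}
A prestable quasimap is \emph{$\ve$-stable} if $\nu(C')+\ve d(C')>0$ for every component $C'$, and $\ve\ell(x)\leq1$ for every base point $x$. An \emph{end} is a component with $\nu(C')=-1$.
\end{defn}

The stack $\Qbar^\ve_{g,n}(X,\beta)$ is Deligne--Mumford and proper over $\Spec\C[W]^G$ \cite{CKM,CCK}.

\begin{lem}\label{lem:chambers}
If $2g-2+n+\ve|\beta|>0$, then for $\ve'\geq\ve$ the stack $\Qbar^{\ve'}_{g,n}(X,\beta)$ depends only on $\lfloor1/\ve'\rfloor$.
\end{lem}
\begin{proof}
A component with $\nu=-2$ is the whole curve, and is stable by hypothesis. For $\nu\geq0$, stability does not involve $\ve'$. The remaining conditions are $d(C')>\lfloor1/\ve'\rfloor$ for ends and $\ell(x)\leq\lfloor1/\ve'\rfloor$ for base points.
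\end{proof}

Let $x$ be a base point of $f$. The stack $X$ is proper over $\Spec\C[W]^G$. By the valuative criterion \cite{BV}, there is a unique $a\geq1$ such that $f|_{C\smallsetminus x}$ extends over the $a$th root stack at $x$ as a representable morphism sending $x$ into $X$, and this extension is unique. After marking $x$, we call the result the \emph{regularization} of $f$ at $x$.

\subsection{Jets}\label{sec:jets}
Let $\Gamma_a\subset\C^*$ be the group of $a$th roots of unity. A \emph{sector} is a conjugacy class of injections $\sigma:\Gamma_a\to G$ whose image fixes a point of $W^s$. There are finitely many sectors, and we choose a representative of each. Put $O=\C[\![y]\!]$ and $z=y^a$.

Near a marking, a quasimap is given, after choosing a coordinate and an equivariant trivialization, by a point of
\[
J_\sigma=\{w\in W^s(O): w(\zeta y)=\sigma(\zeta)w(y)\text{ for }\zeta\in\Gamma_a\}.
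\]
In families such choices exist locally on the base. They form a torsor under the group $H_\sigma$ of $\Gamma_a$-equivariant automorphisms of the pointed disc together with its $G$-bundle, taken modulo the central subgroup $\Gamma_a$. Reduction modulo $y^{m+1}$ gives a smooth variety $J_{\sigma,m}$ and a linear algebraic group $H_{\sigma,m}$.

\begin{defn}
The stack of \emph{jets of order $m$} is $\J=\coprod_\sigma[J_{\sigma,m}/H_{\sigma,m}]$.
\end{defn}

Each marking thus gives a morphism to $\J$. Setting $y=0$ defines $\J\to\Ibar$, and the composite is the usual evaluation map. When $X$ is a variety, $\J$ is the jet scheme $J_mX$ modulo the connected group $\operatorname{Aut}_m$ of changes of coordinate.

\subsection{Base points and tails}
Let $\Gr_G=G(\C(\!(y)\!))/G(O)$ be the affine Grassmannian.

\begin{defn}
A \emph{filling} of $w\in J_\sigma$ is a point of $\Gr_G$ having a representative $h$ with
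\[
h(\zeta y)=\sigma(\zeta)h(y)\quad\text{and}\quad h^{-1}w\in W(O).
\]
\end{defn}

The arc $h^{-1}w$ is then $\Gamma_a$-invariant, so it lies in $W(\C[\![z]\!])$. Thus fillings are the extensions to $\Spec\C[\![z]\!]\to\mathfrak X$ of the morphism $\Spec\C(\!(z)\!)\to X$ defined by $w$. A quasimap with a base point $x$ is the same thing as its regularization at $x$ together with a filling.

For $L\in\Pic\mathfrak X$, the line bundles $w^*L$ and $(h^{-1}w)^*L$ on $\Spec O$ are identified away from the origin. So the second is obtained from the first by allowing a pole of some order $a\gamma(L)$. We call $\gamma$ the \emph{class} of the filling. Inserting the filling adds $\gamma$ to the class of a quasimap. Since
\begin{equation}\label{eq:semi}
s_j(h^{-1}w)=\theta(h)^{-b}s_j(w)
\end{equation}
and some $s_j(w)$ is a unit, the resulting base point has length $|\gamma|$.

\begin{prop}\label{prop:B}
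Fix $e\geq1$. Fillings of length $e$ have finitely many classes. For $m\gg0$, the fillings of $w$ of such a class $\gamma$ depend only on the $m$-jet of $w$, and they are the fibers of a proper representable morphism $\B_\gamma\to\J$.
\end{prop}
\begin{proof}
Embed $W$ equivariantly as a closed subvariety of a faithful representation $V$. The action on $W^s$ is proper and the open sets $W_j=\{s_j\neq0\}$ are affine. Hence
\[
G\times W_j\longrightarrow W_j\times W_j,\qquad(h,w)\longmapsto(w,w')=(w,h^{-1}w)
\]
is finite. Each matrix entry of $h^{\pm1}$ on $V$ therefore satisfies a monic equation with coefficients in $(s_j(w)s_j(w'))^{-c}\,\C[W\times W]$. We take one $c$ for all entries and all $j$.

Let $h$ be a filling of $w$ of length $e$, and choose $j$ with $s_j(w)$ a unit. By \eqref{eq:semi}, $\ord_ys_j(w')=abe$. The coefficients of the monic equations have poles of order at most $p=abce$, and so do their roots. Thus $h$ lies in the projective variety $\Gr^{\leq p}\subset\Gr_G$ on which $h$ and $h^{-1}$ have poles of order at most $p$. This bound is independent of $w$.

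The first condition on a filling cuts out a closed subset of $\Gr^{\leq p}$. Indeed, it says that the point is fixed by $h\mapsto\sigma(\zeta)^{-1}h(\zeta y)$, and that $\Gamma_a$ acts trivially on the central fiber of the resulting equivariant bundle. The conjugacy class of that action is locally constant on the fixed locus. The second condition is equivalent to $h^{-1}w\in V(O)$. It is closed, and involves only $w$ modulo $y^p$. For $m\geq p$ we obtain a reduced closed subscheme of $J_{\sigma,m}\times\Gr^{\leq p}$ containing all fillings of length $e$.

The class is locally constant in families of arcs with fillings. Since $W^s$ is smooth, the maps $J_{\sigma,m+1}\to J_{\sigma,m}$ are affine bundles. So jets lift locally to arcs, and any two lifts of a jet lie in a connected family. The class is therefore a well-defined locally constant function on our subscheme, and it takes finitely many values. For large $m$, the action of $H_\sigma$ on the subscheme factors through $H_{\sigma,m}$. Let $\B_\gamma$ be the quotient of the part of class $\gamma$, summed over the sectors.
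\end{proof}

Given $\ve$, we fix any $m$ which works for all $e\leq1/\ve$.

\begin{defn}\label{def:T}
Let $|\gamma|=e\geq1$, and choose $\ve_+>1/e$ with $\lfloor1/\ve_+\rfloor=e-1$. Set
\[
\T_\gamma=\J\times_{\Ibar}\Qbar^{\ve_+}_{0,1}(X,\gamma),
\]
where the evaluation map is composed with the involution of $\Ibar$ which inverts the band.
\end{defn}

\begin{lem}\label{lem:T}
The stack $\Qbar^{\ve_+}_{0,1}(X,\gamma)$ parametrizes the one-pointed prestable quasimaps of genus zero and class $\gamma$ with irreducible domain and no base point of length $e$. It is nonempty for finitely many $\gamma$ of degree $e$.
\end{lem}
\begin{proof}
A reducible domain has at least two leaves, and an unmarked leaf has degree at least $e$. So there is exactly one unmarked leaf, and the marked leaf has $\nu=d=0$, which is unstable. For irreducible domains the description is the definition of stability. Regularizing at all base points writes $\gamma$ as a sum of at most $e$ classes of fillings and the class of a twisted rational map of degree at most $e$, with at most $e+1$ markings. There are finitely many possibilities, by Proposition \ref{prop:B} and the boundedness of twisted stable maps \cite{AV}.
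\end{proof}

\section{Grothendieck groups and insertions}\label{sec:K}

\subsection{Polynomial maps}
A map $\phi$ from a commutative monoid $M$ to an abelian group is \emph{polynomial} if, for some $d$, it is killed by every composite of $d+1$ difference operators $\phi\mapsto\phi(\,\cdot+u)-\phi$. Equivalently, its linear extension factors through $\Z[M]/I^{d+1}$, where $I$ is the augmentation ideal. Every element of $M$ is invertible in this ring, so the ring is unchanged when $M$ is replaced by its group completion. Hence $\phi$ extends uniquely to a polynomial map on the group completion. This device is standard in $K$-theory; see \cite{Jou}.

\begin{lem}\label{lem:poly}
Formula \eqref{eq:corr} defines a unique polynomial map on the group of insertions. The same holds if the moduli stacks are replaced by open substacks invariant under permutation of the markings.
\end{lem}
\begin{proof}
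Only terms with $k\leq|\beta|$ occur. Cutting some $E_\gamma$ into a closed substack and its complement stratifies the $k$th term by the number of markings sent to the closed part. So \eqref{eq:corr} is well defined on the monoid of tuples $(E_\gamma)$ modulo cut-and-paste relations. Its iterated difference along $E^{(1)},\dots,E^{(j)}$ is the class of the locus where each $E^{(i)}$ is used by at least one marking. This locus is empty for $j>|\beta|$.
\end{proof}

By uniqueness, an identity between polynomial maps need only be checked on effective insertions. We also use that a morphism of separated Deligne--Mumford stacks of finite type which is an equivalence on groupoids of $\C$-points is a piecewise isomorphism \cite[Lemma 3.2]{Bri}. Its source and target therefore have the same class over any base of the target.

\subsection{Hodge realization and plethysm}
Mixed Hodge modules on algebraic stacks form symmetric monoidal stable $\infty$-categories with the six operations \cite{Tub}. Let $\KH(S)$ be the Grothendieck group of the bounded constructible objects on $S$. Set $\chi[\pi:E\to S]=[\pi_!\QQ]$, and write $\mathbf 1\{\cdots\}$ for the realization of a locally closed substack.

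Let $t=(t_\gamma)$ be a tuple of such objects on $\J$. The pullbacks of $t_{\gamma_1}\boxtimes\dots\boxtimes t_{\gamma_k}$ descend to the quotient of $\coprod\Qbar^\ve_{g,n+k}(X,\beta_0)$ by $\bbS_n\times\bbS_k$. We define $\br t^\ve_{g,n,\beta}\in\KH([\Ibar^n/\bbS_n])$ by pushing forward with compact supports and summing over $k$.

\begin{lem}\label{lem:hodge}
This class depends only on the classes $[t_\gamma]\in\KH(\J)$, and $\chi\br t=\br{\chi t}$ for every insertion $t$. If all $[t_\gamma]$ are pulled back from a point, the generating series of the $\bbS_n$-equivariant Serre characteristics of the $\br t^\infty_{g,n,\beta}$ is $\overline{\mathsf M}_g\circ(p_1+\sum[t_\gamma]q^\gamma)$.
\end{lem}
\begin{proof}
Given an exact triangle $t'\to t\to t''$ and an object $u$, the power $(t\oplus u)^{\boxtimes k}$ has a finite equivariant filtration with associated graded $(t'\oplus t''\oplus u)^{\boxtimes k}$. The monoid of objects modulo the relations $t\sim t'\oplus t''$ is already the Grothendieck group, since $t\oplus t[1]\sim0$. This proves the first claim. The resulting map is polynomial, as in Lemma \ref{lem:poly}. For effective insertions, $\chi\br t=\br{\chi t}$ follows from base change and the K\"unneth formula, so it holds for all insertions.

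For constant $t$, the $k$th term has cohomology
\[
\Big(\bigoplus H^*_c(\Mbar_{g,n+k}(X,\beta_0))\otimes t_{\gamma_1}\otimes\dots\otimes t_{\gamma_k}\Big)^{\bbS_k}.
\]
On Frobenius characteristics, the sum of these operations is the substitution $p_j\mapsto p_j+\psi_j(\sum[t_\gamma]q^\gamma)$, where $\psi_j$ is the Adams operation. This is the stated plethysm.
\end{proof}

\section{Stratifying the moduli spaces at a wall}\label{sec:wall}

Fix $e\geq1$, and take $\ve_+$ as in Definition \ref{def:T}. Write $\Qbar^+=\Qbar^{\ve_+}$ and $\Qbar^-=\Qbar^{1/e}$, omitting $X$ from the notation. Let $\Qbar^\circ\subset\Qbar^-$ be the open substack where all base points have length less than $e$. It is also open in $\Qbar^+$.

\begin{prop}\label{prop:wall}
Suppose that $2g-2+n+|\beta|/e>0$. Put $E^+_\gamma=\T_\gamma$ and $E^-_\gamma=\B_\gamma$. There are $\bbS_n$-equivariant morphisms over $\J^n$
\[
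\coprod_{k\geq0}\Big(\coprod_{\substack{\beta_0+\gamma_1+\dots+\gamma_k=\beta\\|\gamma_i|=e}}\Qbar^\circ_{g,n+k}(\beta_0)\times_{\J^k}\prod_iE^\pm_{\gamma_i}\Big)\Big/\,\bbS_k\longrightarrow\Qbar^\pm_{g,n}(\beta)
\]
which are equivalences on $\C$-points.
\end{prop}
\begin{proof}
\emph{The side $+$.} The morphism glues the tails to the last $k$ markings. These markings map to $X$, and the fiber product over $\Ibar$, with one band inverted, is precisely the datum needed to glue two maps along a balanced node \cite[\S5 and Appendix A]{AGV}. Gluing changes neither $\nu$ nor $d$ on any component. So the result is $\ve_+$-stable, and its ends of degree $e$ are exactly the new tails.

Conversely, let $f$ be $\ve_+$-stable, and consider its ends of degree $e$. If one of them were the whole curve, we would have $(g,n,|\beta|)=(0,1,e)$. If two of them met, we would have $(g,n,|\beta|)=(0,0,2e)$. Both cases are excluded by the hypothesis. Removing these ends and marking the points of attachment therefore leaves a nonempty connected curve. Each of its components has $\nu+d/e>0$, and its base points have length less than $e$. So it lies in $\Qbar^\circ$, and the removed ends give points of the stacks $\T_{\gamma_i}$. This construction is functorial for isomorphisms, up to the ordering of the ends, and it is inverse to gluing.

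\emph{The side $-$.} Given a family in the source, forget the last $k$ markings and the stack structure along them. Each filling gives a $G$-bundle with a section of the associated $W$-bundle on the formal neighborhood of the corresponding point. It is identified with the given one on the punctured neighborhood. Beauville--Laszlo gluing \cite{BL} produces a family of prestable quasimaps of class $\beta$, whose base points of length $e$ are exactly the $k$ former markings. On a component containing $j$ of them, $\nu$ decreases by $j$ and $d$ increases by $je$. Hence $\nu+d/e$ is unchanged, and the family is $1/e$-stable.

Conversely, regularize a $1/e$-stable quasimap at all its base points of length $e$. Again $\nu+d/e$ is unchanged on every component, so the result lies in $\Qbar^\circ$. The original quasimap supplies a filling at each new marking. Uniqueness of regularization makes this construction functorial and inverse to the previous one on $\C$-points.

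Neither morphism changes a quasimap near its first $n$ markings, or uses their order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $t$ be effective and supported in degrees at most $1/\ve$. Every moduli stack occurring in \eqref{eq:corr} satisfies
\[
2g-2+n+k+\ve|\beta_0|\geq2g-2+n+\ve|\beta|>0,
\]
and we may assume $|\beta_0|\geq0$. So Lemma \ref{lem:chambers} applies to it, and so does Proposition \ref{prop:wall} for each $1\leq e\leq1/\ve$. Put
\[
\B_{(e)}=\sum_{|\gamma|=e}[\B_\gamma]q^\gamma,\qquad\T_{(e)}=\sum_{|\gamma|=e}[\T_\gamma]q^\gamma.
\]
Apply the proposition with $n+k$ markings, take the fiber product with $t$ at $k$ of them, and divide by $\bbS_n\times\bbS_k$. We obtain a sum over $k$ and $l$ of quotients by $\bbS_n\times\bbS_k\times\bbS_l$, in which $k$ markings carry $t$ and $l$ markings carry tails or fillings. This is the expansion of \eqref{eq:corr} for a disjoint union of two insertions. Thus
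\begin{equation}\label{eq:two}
\br t^+_{g,n,\beta}=\br{t+\T_{(e)}}^\circ_{g,n,\beta},\qquad\br t^-_{g,n,\beta}=\br{t+\B_{(e)}}^\circ_{g,n,\beta}.
\end{equation}
All four expressions are polynomial in $t$. Hence \eqref{eq:two} holds for every insertion supported in degrees at most $1/\ve$, and
\[
\br t^-_{g,n,\beta}=\br{t+\B_{(e)}-\T_{(e)}}^+_{g,n,\beta}.
\]
By Lemma \ref{lem:chambers}, the side $+$ of the wall $e$ is the side $-$ of the wall $e-1$ when $e>1$, and it is the chamber $\infty$ when $e=1$. Applying the last identity for $e=\lfloor1/\ve\rfloor,\dots,1$ proves the formula. The two special cases are $t=0$ and $t=-\mu^\ve$.
\end{proof}

\section{Toric stacks and homogeneous spaces}\label{sec:ex}

\subsection{Torus quotients}\label{sec:torus}
Let $G$ be a torus. Embed $W\subset\C^N$ by nonzero homogeneous functions $w_i$ of weights $D_i$, and suppose that $\Pic\mathfrak X$ is generated by characters. Classes are then determined by rational cocharacters $\gamma$, and we write $\gamma_i=\gamma(D_i)$.

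The points of $\Gr_G$ are the loops $h=y^{-a\gamma}$ with $a\gamma$ integral. The first condition on a filling says that $\sigma(\zeta)=\zeta^{-a\gamma}$. As $\sigma$ is injective, $a$ is the denominator of $\gamma$; this is the sector determined by $\gamma$. The coordinates of $h^{-1}w$ are $z^{\gamma_i}w_i$. With $c_i=\frac1a\ord_yw_i$, it follows that $\B_\gamma$ is the closed locus
\begin{equation}\label{eq:Btorus}
\B_\gamma=\{c_i\geq-\gamma_i\text{ for all }i\}
\end{equation}
in this sector.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
It remains to compute $\chi[\T_\gamma]$ when $W=\C^N$. By Lemma \ref{lem:T}, the domain of a tail is $\A^1$ with a possibly twisted point at infinity. After trivializing the bundle on $\A^1$, the tail is a tuple of polynomials $w_i(z)$ with $\deg w_i\leq\gamma_i$. Its value at infinity is $v=\lim_{z\to\infty}z^{-\gamma}w(z)\in W^s$, in the inverse of the sector determined by $\gamma$. A point $v$ of this sector is the limit of such a tuple exactly when $v_i=0$ for all $i$ with $\gamma_i<0$.

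For such a $v$, the tuples with limit $v$ form an affine space of dimension $\kappa$. Suppose that one of them has a base point $z_0$ of length $|\gamma|$. Its regularization has degree zero, hence class zero, so the filling has class $\gamma$ and $w_i=v_i(z-z_0)^{\gamma_i}$. The fiber of $\T_\gamma$ is the complement of these tuples, divided by the $a$-fold cover $\mathbb G_a\rtimes\mathbb G_m$ of $\operatorname{Aut}(\A^1)$.

The character $\theta$ is a nonnegative combination of the $D_i$ with $v_i\neq0$, and $|\gamma|>0$. So there is an $i$ with $v_i\neq0$ and $\gamma_i$ a positive integer. A unique translation makes the subleading coefficient of $w_i$ vanish. The remaining $\kappa-1$ coefficients have positive $\mathbb G_m$-weights: that of $z^j$ in $w_i$ has weight $a(\gamma_i-j)$. The excluded locus becomes the origin. So the fiber is a weighted projective stack of dimension $\kappa-2$, and is empty if $\kappa=1$.

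The powers of the cotangent class at the marking give a basis of the rational cohomology of each fiber. By proper base change, $\chi[\T_\gamma]$ is $\sum_{j=0}^{\kappa-2}\bbL^j$ times the class of the locus of admissible $v$.
\end{proof}

\subsection{Homogeneous targets}
Suppose that $G$ acts freely on $W^s$. Suppose also that a connected linear algebraic group $A$ acts on $W$, commutes with $G$, and is transitive on $X$, with connected stabilizer $P$ at a point $o$. Let $B_\gamma$ and $T_\gamma$ be the fibers of $\B_\gamma$ and $\T_\gamma$ over the constant jet at $o$. Let $Z_\gamma$ be the space of quasimaps of class $\gamma$ from a fixed $\PP^1$ which send $\infty$ to $o\in X$. Write $b_\gamma$, $\tau_\gamma$ and $z_\gamma$ for the Serre characteristics of these three spaces.

\begin{prop}\label{prop:hom}
The class $\mathsf m_\gamma$ is the constant
\[
b_\gamma-\tau_\gamma=\frac{\bbL^2b_\gamma-z_\gamma}{\bbL^2-\bbL},
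\]
and \eqref{eq:scalar} holds in the range stated in Theorem \ref{thm:B}.
\end{prop}
\begin{proof}
The group $J_mA\rtimes\operatorname{Aut}_m$ acts transitively on $J_mX$, with connected stabilizer $H=J_mP\rtimes\operatorname{Aut}_m$. The constructions of $\B_\gamma$ and $\T_\gamma$ are equivariant, so both are pulled back along the resulting map $\J\to BH$. Since $H$ is connected, the cohomology sheaves of a complex of mixed Hodge modules on $BH$ are constant. Hence $\chi[\B_\gamma]=b_\gamma$ and $\chi[\T_\gamma]=\tau_\gamma$. Now \eqref{eq:scalar} follows from Theorem \ref{thm:A} and Lemma \ref{lem:hodge}. In positive genus the only term left out is $(g,n,|\beta|)=(1,0,0)$, where both sides vanish.

A point of $Z_\gamma$ with a base point of length $|\gamma|$ has constant regularization. These points are therefore the bijective image of $\A^1\times B_\gamma$. By Lemma \ref{lem:T}, their complement is a torsor over $T_\gamma$ under the connected group $\operatorname{Aut}(\A^1)$. Thus
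\begin{equation}\label{eq:ZT}
z_\gamma=\bbL b_\gamma+(\bbL^2-\bbL)\tau_\gamma .
\end{equation}
We may divide, because $K_0(\mathsf{MHS})$ is a free $\Z[\bbL^{\pm1}]$-module, with a basis given by the simple Hodge structures up to Tate twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
The Cox ring is generated by the sections of the fundamental line bundles $L_1,\dots,L_\rho$, each of which is globally generated. By \eqref{eq:Btorus}, $B_\gamma$ is a point for $\gamma\in\Z^\rho_{\geq0}$ and is empty otherwise. So a point of $Z_\gamma$ is a based map together with $\rho$ effective divisors on $\A^1$. If $R_\gamma$ is the space of maps $(\PP^1,\infty)\to(X,o)$ of class $\gamma$, then
\begin{equation}\label{eq:ZR}
\sum z_\gamma q^\gamma=\prod_i(1-\bbL q_i)^{-1}\sum\se(R_\gamma)q^\gamma .
\end{equation}

We first show that $z_\gamma\in\Z[\bbL^{\pm1}]$. The stack $\Mbar_{0,n}(X,\beta)$ is smooth and proper. Under a maximal torus of $A$, its fixed components have as coarse spaces finite quotients of products of spaces $\Mbar_{0,k}$. Equivariant cohomology injects into that of the fixed locus and surjects onto ordinary cohomology. So the cohomology of $\Mbar_{0,n}(X,\beta)$ is of Tate type. Formula \eqref{eq:scalar}, for $(g,n,\beta)=(0,1,\gamma)$ and $\ve=\ve_+$, expresses $\se(X)\tau_\gamma$ in terms of $\overline{\mathsf M}_0$ and the $\mathsf m_\delta$ with $|\delta|<|\gamma|$. Induction on $|\gamma|$ gives $\tau_\gamma\in\Z[\bbL^{\pm1}]$, and \eqref{eq:ZT} gives the claim.

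It now suffices to find the $E$-polynomial of $R_\gamma$. By Katz's theorem \cite{Katz}, a variety whose model over $\Z$ has $F(Q)$ points over every $\mathbb F_Q$, for a polynomial $F$, has $E$-polynomial $F(uv)$. We use the split form of $A$.

Identify the big cell around $o$ with the unipotent radical $U$ of the opposite parabolic. A based map over $\mathbb F_Q$ is an element $u\in U(\mathbb F_Q(z))$ with $u(\infty)=1$. For a closed point $x\in\A^1$, let $O_x\subset F_x$ be the completed local ring and its fraction field. Taking principal parts is a bijection from based maps to the restricted product of the sets $U(O_x)\backslash U(F_x)$. For $\mathbb G_a$ this is the partial fraction decomposition, and the general case follows by induction along a central series.

Let $\gamma_x(u)_i$ be the order of the pole at $x$ of $uv_i$, where $v_i$ is a highest weight vector of the fundamental representation attached to $L_i$. This depends only on the coset $U(O_x)u$, and the class of the map is $\sum_x\deg(x)\gamma_x(u)$. The Gindikin--Karpelevich formula \cite[Theorem 3.1]{Cas}, for the Weyl group element whose inversions are the roots $\alpha$ of the statement, gives
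\[
\sum_{u\in U(O_x)\backslash U(F_x)}q^{\gamma_x(u)}=\prod_\alpha\frac{1-Q_x^{h(\alpha)-1}q^{\alpha^\vee}}{1-Q_x^{h(\alpha)}q^{\alpha^\vee}},\qquad Q_x=Q^{\deg x}.
\]
Replace $q$ by $q^{\deg x}$ and multiply over $x$. Since $\prod_x(1-s^{\deg x})=1-Qs$, we obtain
\[
\sum_\gamma\#R_\gamma(\mathbb F_Q)\,q^\gamma=\prod_\alpha\frac{1-Q^{h(\alpha)}q^{\alpha^\vee}}{1-Q^{h(\alpha)+1}q^{\alpha^\vee}}.
\]
Together with \eqref{eq:ZR} and Proposition \ref{prop:hom}, this proves the formula.
\end{proof}

\subsection{Grassmannians}\label{sec:KS}
\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
Here $B_d$ is the punctual Quot scheme of sublattices of colength $d$ in $\C[\![z]\!]^r$. Its generating series is $\sum_{d\geq0}b_dq^d=\prod_{i=1}^r(1-\bbL^{i-1}q)^{-1}$ \cite{Ric}, so $b_d=\qbin{r+d-1}{d}$.

The quasimaps of degree $d$ from a fixed $\PP^1$ form a Quot scheme $\mathrm{Quot}_d$. It has a cell decomposition, and \cite[Theorem 1]{Chen} gives
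\[
\sum_d\se(\mathrm{Quot}_d)q^d=\se(X)\prod_{i=1}^r\frac1{(1-\bbL^{i-1}q)(1-\bbL^{N-i+1}q)}.
\]
Regularizing at $\infty$ shows that the left side equals $\se(X)\sum b_dq^d\cdot\sum z_dq^d$. Therefore $z_d=\bbL^{d(N-r+1)}b_d$, and Proposition \ref{prop:hom} applies.
\end{proof}

We can now deduce \cite[Theorem A]{KS}. Let $\mathsf M^\star$ and $\mathsf Q^\star$ be the equivariant generating series of stable maps and $\ve$-stable quasimaps with smooth rational domain and one additional marking sent to $o$. Let $\mathsf b=\sum b_dq^d$ and $\tau=\sum\tau_dq^d$, both summed over $1\leq d\leq1/\ve$.

The series $\mathsf M^\star\circ(p_1+\mathsf b)$ counts such pointed quasimaps with all lengths at most $1/\ve$ whose regularization at all base points is a stable map. These are the $\ve$-stable ones, together with the points of the $T_d$ for $d\leq1/\ve$. Hence $\mathsf M^\star\circ(p_1+\mathsf b)=\mathsf Q^\star+\tau$, that is,
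\[
(p_1-\mathsf M^\star)\circ(p_1+\mathsf b)=(p_1+\mathsf b-\tau)\circ(p_1-\mathsf Q^\star).
\]
For $g\geq1$, composing with $\overline{\mathsf M}_g$ and using \eqref{eq:scalar} gives
\[
\overline{\mathsf M}_g\circ(p_1-\mathsf M^\star)\circ(p_1+\mathsf b)=\overline{\mathsf Q}{}^\ve_g\circ(p_1-\mathsf Q^\star).
\]
This is their formula, since their operator $\boldsymbol B_{r,\ve}$ is plethysm with $p_1+\mathsf b$.

\begin{rem}
For $X=\PP^2$ and $\bbL=1$ we have $\mathsf m_1=-1$ and $\mathsf m_2=-4$. By \cite[Table 1]{KS}, $\Mbar_{1,0}(\PP^2,2)$ has Euler characteristic $75$. Torus localization gives $36$ for $\Mbar_{1,1}(\PP^2,1)$ and $6$ for $\Mbar_{1,1}(\PP^2,0)$. The term with two insertions vanishes, because $\bbS_2$ acts trivially on $H^*(\Mbar_{1,2})$ and $h_2\circ(-1)=0$. So \eqref{eq:scalar} gives $75-36-4\cdot6=15$ for stable quotients of degree two, in agreement with that table. For projective space, \cite[\S5.4]{KS} states a translation formula with all one-pointed stable maps in place of $T_d$. That would replace $-4$ by $-8$, so the use of $T_d$ is a necessary correction.
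\end{rem}

\section{Sharpness of the wall-crossing formula}\label{sec:sharp}

\subsection{The need for jets}
\begin{proof}[Proof of Theorem \ref{thm:C}]
As $X$ is projective, $W$ has a single closed orbit. After a twist by a character, any equivariant line bundle has an invariant section which is nonzero on that orbit, and hence everywhere. So \S\ref{sec:torus} applies.

For $w\in W^s$, let $\omega(w)$ be the cone spanned by the $D_i$ with $w_i\neq0$. It contains $\theta$ in its interior, and the closed chamber of $\theta$ is the intersection of these cones. For a cocharacter $\gamma$, put
\[
X_\gamma=\{w_i=0\text{ whenever }\gamma_i<0\}=\{[w]:\gamma\geq0\text{ on }\omega(w)\}\subset X.
\]
By \eqref{eq:Btorus}, $\B_\gamma$ is closed in the preimage of $X_\gamma$ in $\J$. Let $\Delta_\gamma$ be its complement in that preimage. It contains no constant jet.

Suppose that the chamber is the whole weight cone. Then for each $\gamma$, either all $\gamma_i\geq0$ or $X_\gamma$ is empty. So $\B_\gamma$ is $\J$ or is empty. As $\T_\gamma$ is pulled back from $X$, wall-crossing is primary by Theorem \ref{thm:A}.

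Otherwise, there are $w\in W^s$ and a cocharacter $\gamma$ which is nonnegative on $\omega(w)$ and has some $\gamma_i<0$. Then $|\gamma|>0$. Choose a map to $X$ from a smooth pointed projective curve which sends the marking to $[w]$ and on which $w_i$ is not identically zero. For large $k$, its jet lies in $\Delta_{k\gamma}$. Fix such a $k$, take $\ve\leq1/|k\gamma|$, and suppose that wall-crossing at $\ve$ is primary, with series $\mu'$.

Call a pair $(f,\delta)$ \emph{bad} if $0<|\delta|\leq1/\ve$ and $f$ is a one-pointed stable map whose jet lies in $\Delta_\delta$. We have just seen that bad pairs exist. Choose one for which $\beta=[f]+\delta$ has the least degree, and let $g$ be its genus. Put
\[
\Delta=\sum_{0<|\delta|\leq1/\ve}[\Delta_\delta]q^\delta,\qquad\lambda=\mu^\ve+\Delta .
\]
The coefficients of $\lambda$ are pulled back from $X$.

Let $t$ be effective. A point of the stack defining $\br{t+\Delta}^\infty$ which uses $\Delta$ at some marking gives a bad pair, on forgetting the other markings. The jet is unaffected, because that marking lies on a nonconstant component. By minimality, $\br{t+\Delta}^\infty=\br t^\infty$ in all genera and all classes of degree less than $|\beta|$. In class $\beta$, such a point can use no other insertion, so
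\begin{equation}\label{eq:Y}
\br{t+\Delta}^\infty_{g,2,\beta}-\br t^\infty_{g,2,\beta}=[Y/\bbS_2],\qquad Y=\coprod_{0<|\delta|\leq1/\ve}\Mbar_{g,3}(X,\beta-\delta)\times_\J\Delta_\delta .
\end{equation}
By polynomiality, both statements hold for $t=\mu^\ve$.

From now on we pull all classes back to $X^2$. Let $t$ have coefficients in $\KH(X)$. Its coefficients of degree at least $|\beta'|$ enter $\br t^\infty_{g',2,\beta'}$ only through the term in which $t_{\beta'}$ is inserted on $\Mbar_{g',3}(X,0)$. That term is supported on the diagonal, and for $g'=0$ it is the pushforward of $t_{\beta'}$ along the diagonal. For $0<|\beta'|<|\beta|$ we have
\[
\br{\mu'}^\infty_{0,2,\beta'}=\chi\br{\mu^\ve}^\infty_{0,2,\beta'}=\br{\chi\lambda}^\infty_{0,2,\beta'}.
\]
By induction on the degree, $\mu'$ and $\chi\lambda$ agree in all degrees less than $|\beta|$. It follows from \eqref{eq:Y} that
\[
\chi[Y]=\br{\chi\lambda}^\infty_{g,2,\beta}-\br{\mu'}^\infty_{g,2,\beta}
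\]
is supported on the diagonal.

However, $f$ is nonconstant, so we can add to it two markings with distinct images. Thus $Y$ has a nonempty fiber over a point off the diagonal. The Serre characteristic of this fiber is nonzero, since its part of top weight counts the components of top dimension. This is a contradiction.
\end{proof}

\subsection{Individual cohomology groups}
By \eqref{eq:two}, the formula at one wall has a version without subtraction:
\[
\br{\B_{(e)}}^+_{g,n,\beta}=\br{\T_{(e)}}^-_{g,n,\beta}.
\]
For projective $X$, both sides are classes of proper stacks. One might hope that these stacks always have the same cohomology.

\begin{prop}
Let $X$ be a smooth cubic surface, presented by its affine cone. For $e=1$ and $(g,n,\beta)=(0,1,2)$, the two stacks have different numbers of connected components.
\end{prop}
\begin{proof}
Here $\B_1=\J$, and $\T_1$ is pulled back from the disjoint union $\Lambda\to X$ of the $27$ lines. Before division by the trivial group $\bbS_1$, the first stack is
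\[
\Mbar_{0,1}(X,2)\ \sqcup\ \Mbar_{0,2}(X,1)\ \sqcup\ [X/\bbS_2].
\]
The space $\Mbar_{0,1}(X,2)$ has one connected component for each of the $27$ pencils of conics, and one for the double covers of each line. So the first stack has $54+27+1=82$ components.

The second stack contains the term $k=2$ of \eqref{eq:corr} as an open and closed substack. This term is $[(\Lambda\times_X\Lambda)/\bbS_2]$. There are $135$ pairs of incident lines, so it already has $27+135=162$ components.
\end{proof}

\end{document}
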